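# Exact heat kernel bounds for the Green's function of the parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the maximum and minimum over $|x|,|y|\le R$ of the ratio of the Green's function of the one-dimensional parabolic Anderson model to the heat kernel. The asymptotics hold on one event for all times and inverse temperatures, and replace the polynomial bounds of Alberts, Janjigian, Rassoul-Agha and Seppäläinen. We deduce the optimal form of their conservation law for the KPZ equation and the optimal weights in their criteria for finiteness and explosion. We also compute the dimension of the set of exceptional initial times, and show that the critical Hölder exponent in time, up to the diagonal, is $1/6$.

## 1. Introduction

The parabolic Anderson model (PAM) on the line is the heat equation with a space-time white noise $W$ as its potential. Its Green's function, which is the partition function of the continuum directed polymer, solves
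$$\partial_tZ_\beta=\tfrac12\partial_{xx}Z_\beta+\beta Z_\beta W,\qquad Z_\beta(s,x\,|\,s,y)=\delta(x-y).$$
All solutions are coupled through it. For positive measures $\mu,\zeta$, put
$$Z_\beta(t,x\,|\,s;\mu)=\int Z_\beta(t,x\,|\,s,y)\,\mu(dy),\qquad Z_\beta(t;\zeta\,|\,s;\mu)=\int Z_\beta(t,x\,|\,s;\mu)\,\zeta(dx).$$
When $\mu=e^{f}dy$, the function $h_\beta(t,x\,|\,s;\mu)=\log Z_\beta(t,x\,|\,s;\mu)$ is the Hopf–Cole solution of the KPZ equation started from $f$.

Let $\rho(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $\langle x,y\rangle=2+|x|+|y|$. Alberts, Janjigian, Rassoul-Agha and Seppäläinen [1] constructed a continuous version of
$$\bar Z_\beta(t,x\,|\,s,y)=Z_\beta(t,x\,|\,s,y)/\rho(t-s,x-y)$$
and proved that almost surely, for bounded $s\le t$ and $\beta$,
$$C^{-1}\langle x,y\rangle^{-4}\le \bar Z_\beta(t,x\,|\,s,y)\le C\langle x,y\rangle^{4}.\tag{1.1}$$
Their description of the non-explosive initial data and their conservation law for asymptotic slopes both rest on (1.1). We find the optimal form of these statements.

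### 1.1. Summary of main results

Throughout, $\tau=\beta^4(t-s)$. For $\tau,L>0$ set
$$A_\tau=\sqrt{2\pi\tau}\,e^{-1-\tau/24},\qquad P=\Big(\frac{12L}{\tau}\Big)^{1/3},\qquad Q=\Big(\frac{15\pi^6L}{\tau^2}\Big)^{1/5},$$
and define
$$\Psi_+(\tau,L)=A_\tau P\exp\Big\{\frac{\tau P^2}{8}\Big\},\qquad
\Psi_-(\tau,L)=A_\tau\frac{\tau Q^3}{3\pi^4}\exp\Big\{-\frac{\tau}{2\pi^2}\Big(Q^2+\frac34Q-\frac{19}{64}\Big)\Big\}.$$
As $L\to\infty$, the logarithms $\psi_\pm=\log\Psi_\pm$ satisfy
$$\psi_+\sim\big(\tfrac{9}{32}\tau L^2\big)^{1/3},\qquad \psi_-\sim-\big(\tfrac{225\pi^2}{32}\tau L^2\big)^{1/5}.\tag{1.2}$$

1. The maximum and minimum of $\bar Z_\beta$ over $|x|,|y|\le R$ are asymptotic to $\Psi_\pm(\tau,2\log R)$, for all $s<t$ and $\beta\ne0$ at once. For a general family of endpoints, $2\log R$ is replaced by the logarithm of a covering number (Theorems 2.1 and 2.2).

2. For all initial data with asymptotic slopes at once, $h_\beta-h_0$ lies between $\psi_-(\tau,\frac32\log|x|)-o(1)$ and $\psi_+(\tau,\frac32\log|x|)+o(1)$. For all non-explosive data, $\frac32$ becomes $2$. These bounds are attained (Theorem 2.3).

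3. The functions $\Psi_\pm$ give the optimal weights in the integral criteria for finiteness and explosion (Theorem 2.4).

4. For a fixed source $(s,y)$ the relevant value of $L$ is $\log|x|$. The initial times $s$ at which it reaches $d\log|x|$ form a set of Hausdorff dimension $2-d$ (Theorem 2.5).

5. Up to the diagonal $s=t$, the field $\bar Z$ is Hölder continuous in time of every order below $1/6$, and not of order $1/6$ (Theorem 2.6). The exponent obtained in [1] is $1/14$.

We do not treat the fluctuations inside the $o(1)$, or the regime $t-s\to\infty$.

### 1.2. Methods

We label a pair of endpoints by the space-time line through them. In these coordinates $\bar Z$ is a stationary field on $\mathbb R^2$, and the box $|x|,|y|\le R$ corresponds to about $R^2$ unit squares of lines. All these lines lie in a region of area $O(R)$, so they cannot be assigned disjoint parts of the noise. However, two lines that are far apart in these coordinates are close to each other only for a short time.

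The main estimate, Proposition 3.2, says that $\log\bar Z$ barely changes if the parameters are moved slightly, or if the noise is resampled during a short time. Its failure probability is much smaller than the probability of an extreme value. To prove it we cut the polymer into blocks so short that hypercontractivity controls high moments of each block. A second moment argument then identifies the extremes with one-point quantiles.

### 1.3. Related work

For flat initial data, Conus, Joseph and Khoshnevisan [6] showed that the spatial maximum of $h_\beta$ has order $(\log R)^{2/3}$, and Chen [5] found the constant. Pu [16] recently found the leading constant for the minimum, which has order $-(\log R)^{2/5}$. For a fixed point source, Huang and Lê [11] bounded the maximum from above and Pu [15] from below. Gu and Pu [10] studied the slow decay of spatial correlations in that case. The results on extremes in these papers concern one initial condition and one time, and describe the logarithm to first order. We know of no earlier sharp version of (1.1) with both endpoints free.

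The one-point quantiles in Appendix A are computed from known formulas, due to Amir, Corwin and Quastel [2], Borodin and Gorin [3], and Cafasso and Claeys [4]. The last of these refines work of Corwin and Ghosal [7]. Localizing the noise to gain independence is an idea from [6]. The treatment of exceptional times follows the pattern of fast times of Brownian motion [13, 14].

### 1.4. Organization of the paper

Section 2 gives the setting and the statements. Section 3 proves the continuity and stability estimates, and Section 4 derives the growth of the Green's function from them. Sections 5 and 6 treat general initial data and exceptional times. Appendix A contains the one-point computations.

## 2. Setting and results

### 2.1. Setting

We use the version of $\bar Z$ built in [1], and the following facts from Sections 2 and 3 of that paper.

**(F1)** $\bar Z$ is positive and continuous in $(s,y,t,x,\beta)$ for $s\le t$, and equals $1$ when $s=t$. The Chapman–Kolmogorov identity holds for $Z_\beta$, for all parameters simultaneously. For fixed parameters,
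$$\bar Z_\beta(t,x\,|\,s,y)=1+\sum_{m\ge1}\beta^m\int_{s<r_1<\dots<r_m<t}\int_{\mathbb R^m}b_m(r,z)\prod_{i=1}^m W(dr_i\,dz_i),\tag{2.1}$$
where $b_m$ is the joint density at times $r_1,\dots,r_m$ of the Brownian bridge from $(s,y)$ to $(t,x)$.

**(F2)** The law of the field $\bar Z$ is invariant under translations, reflections and shears of space-time, under $\beta\mapsto-\beta$, and under the scaling $(t,x,\beta)\mapsto(\lambda^2t,\lambda x,\beta/\sqrt\lambda)$. Each symmetry is induced by the corresponding transformation of the noise. In particular the one-point law depends only on $\tau$.

**(F3)** For bounded $t-s$ and $\beta$, every positive and negative moment of $\bar Z$ is bounded. For $p\ge2$, bounded $t,\beta,\beta'$, and $0<h<1$,
$$\|\bar Z_\beta(t,x\,|\,0,0)-\bar Z_{\beta'}(t,x'\,|\,0,0)\|_p\le C\big(|x-x'|^{1/2}+|\beta-\beta'|\big),$$
$$\|\bar Z_\beta(1+h,0\,|\,0,0)-\bar Z_\beta(1,0\,|\,0,0)\|_p\le C|\beta|h^{1/4}.$$

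**(F4)** Almost surely (1.1) holds. Also, for bounded $s\le t$ and $\beta$, the $\frac1{15}$-Hölder seminorms of $\bar Z$ and $1/\bar Z$ over $|x|,|y|\le R$ are $O(R^4)$. This last statement follows from the moment bounds on these seminorms in [1] by Borel–Cantelli.

A Gaussian and a Dirichlet integral show that the $m$th term of (2.1) has second moment
$$\sqrt\pi\,(\sqrt\tau/2)^m\big/\Gamma\big(\tfrac{m+1}2\big).\tag{2.2}$$
If $F$ has chaos components $F_m$, hypercontractivity [12, Chapter 5] gives
$$\|F\|_p\le\sum_m p^{m/2}\|F_m\|_2,\qquad p\ge2.\tag{2.3}$$

Let $\mathcal O=\{\theta=(s,t,\beta):s<t,\ \beta\ne0\}$. The letter $\Theta$ always denotes a compact box in $\mathcal O$. We identify the line $\ell(r)=a+vr$ with $(a,v)\in\mathbb R^2$ and write
$$\bar Z(\ell,\theta)=\bar Z_\beta(t,\ell(t)\,|\,s,\ell(s)),\qquad H=\log\bar Z.$$
By (F2), the field $\ell\mapsto H(\ell,\cdot)$ is stationary. A *cell* is a square $[i,i+1)\times[k,k+1)$ of lines, with $i,k\in\mathbb Z$. We write $N(S)$ for the number of cells that meet $S$.

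Locally uniformly in $\tau>0$,
$$\partial_L\psi_\pm=O(L^{-1/3}),\qquad\partial_\tau\psi_\pm=O(L^{2/3}),\tag{2.4}$$
and $\pm\psi_\pm$ is increasing in both variables for large $L$. Thus changing $L$ by $O(\log L)$ changes $\Psi_\pm$ by a factor $1+o(1)$. We use this without further comment.

### 2.2. The Green's function

**Theorem 2.1.** *Almost surely, locally uniformly in $(s,t,\beta)\in\mathcal O$,*
$$\lim_{R\to\infty}\frac{\max_{|x|,|y|\le R}\bar Z_\beta(t,x\,|\,s,y)}{\Psi_+(\tau,2\log R)}=\lim_{R\to\infty}\frac{\min_{|x|,|y|\le R}\bar Z_\beta(t,x\,|\,s,y)}{\Psi_-(\tau,2\log R)}=1.\tag{2.5}$$
*Moreover, for $T,B>0$ and $\tau_*=2TB^4$, there is a random $C<\infty$ such that*
$$C^{-1}\Psi_-(\tau_*,2\log\langle x,y\rangle)\le\bar Z_\beta(t,x\,|\,s,y)\le C\,\Psi_+(\tau_*,2\log\langle x,y\rangle)\tag{2.6}$$
*for all $x,y\in\mathbb R$, $-T\le s\le t\le T$ and $|\beta|\le B$.*

By (2.5), neither side of (2.6) can be improved by a diverging factor. The limits (2.5) come from a result in which the geometry of the family of lines plays no role.

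**Theorem 2.2.** *Let $S_j$ be deterministic compact sets of lines. Suppose that $L_j=\log N(S_j)\ge j^c$ for some $c>0$ and all large $j$. Almost surely, locally uniformly in $\theta\in\mathcal O$,*
$$\max_{\ell\in S_j}\bar Z(\ell,\theta)\sim\Psi_+(\tau,L_j),\qquad \min_{\ell\in S_j}\bar Z(\ell,\theta)\sim\Psi_-(\tau,L_j).$$

### 2.3. General initial data

Let $\mathcal M_{\rm HE}$ be the set of non-zero positive measures with $\int e^{-ay^2}\mu(dy)<\infty$ for every $a>0$. These are the non-explosive data of [1]. For $0<\alpha\le2$, let $\mathcal F_\alpha(\lambda_-,\lambda_+)$ be the set of locally bounded Borel functions with
$$f(y)=\lambda_\pm y+o(|y|^\alpha)\quad\text{as }y\to\pm\infty.$$
The conservation law of [1] is equivalent to the statement that $h_\beta-h_0=o(|x|)$ for all $f\in\mathcal F_1(\lambda_-,\lambda_+)$.

**Theorem 2.3.** *Almost surely the following hold for all $(s,t,\beta)\in\mathcal O$, $\alpha\in(0,2]$ and $\lambda_\pm\in\mathbb R$. Write $g(x)=h_\beta(t,x\,|\,s;\mu)-h_0(t,x\,|\,s;\mu)$, and consider the bounds*
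$$\limsup_{|x|\to\infty}\big[g(x)-\psi_+(\tau,d\log|x|)\big]\le0\le\liminf_{|x|\to\infty}\big[g(x)-\psi_-(\tau,d\log|x|)\big].\tag{2.7}$$

(i) (Non-explosive data) *For every $\mu\in\mathcal M_{\rm HE}$, (2.7) holds with $d=2$.*

(ii) (Conservation law) *For every $\mu=e^fdy$ with $f\in\mathcal F_\alpha(\lambda_-,\lambda_+)$, (2.7) holds with $d=1+\alpha/2$.*

(iii) (Optimality) *There is a continuous $f\in\mathcal F_\alpha(\lambda_-,\lambda_+)$, depending on the noise and on $(s,t,\beta)$, for which both inequalities in (ii) are equalities. The case $\alpha=2$ shows that (i) is optimal.*

For a continuous weight $w:[2,\infty)\to(0,\infty)$, put
$$I_w(\mu,\zeta)=\iint w(\langle x,y\rangle)\,\rho(t-s,x-y)\,\mu(dy)\zeta(dx).$$
The finiteness criterion of [1] corresponds to $w(r)=r^4$. Let $w_\pm(r)=\Psi_\pm(\tau,2\log r)$.

**Theorem 2.4.** *Almost surely the following hold for all $(s,t,\beta)\in\mathcal O$.*

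(i) (Finiteness and explosion) *For all locally finite positive measures $\mu,\zeta$, the quantity $Z_\beta(t;\zeta\,|\,s;\mu)$ is finite if $I_{w_+}(\mu,\zeta)<\infty$, and infinite if $I_{w_-}(\mu,\zeta)=\infty$.*

(ii) (Optimality) *If $w/w_+\to0$ at infinity, there are $\mu,\zeta\in\mathcal M_{\rm HE}$ with $I_w(\mu,\zeta)<\infty=Z_\beta(t;\zeta\,|\,s;\mu)$. If $w/w_-\to\infty$, there are $\mu,\zeta\in\mathcal M_{\rm HE}$ with $Z_\beta(t;\zeta\,|\,s;\mu)<\infty=I_w(\mu,\zeta)$.*

### 2.4. Dependence on time

The lines of slope at most $R$ through a fixed point meet about $R$ cells. By Theorem 2.2, a fixed source therefore has the envelopes $\Psi_\pm(\tau,\log|x|)$. This cannot hold for all initial times at once. Given $t$ and $\beta\neq0$, let
$$E_+(d)=\Big\{s<t:\limsup_{x\to\infty}\frac{\bar Z_\beta(t,x\,|\,s,0)}{\Psi_+(\tau,d\log x)}\ge1\Big\},\qquad E_-(d)=\Big\{s<t:\liminf_{x\to\infty}\frac{\bar Z_\beta(t,x\,|\,s,0)}{\Psi_-(\tau,d\log x)}\le1\Big\}.$$

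**Theorem 2.5.** *Almost surely, for all $t\in\mathbb R$, $\beta\ne0$ and $d\in[1,2]$, the sets $E_\pm(d)$ are dense in $(-\infty,t)$ and have Hausdorff dimension $2-d$.*

**Theorem 2.6.** *Almost surely, on compact subsets of $\{s\le t\}$, the field $\bar Z$ is jointly Hölder continuous of every order below $1/6$ in $(s,t)$, below $1/2$ in $(x,y)$, and below $1$ in $\beta$. For each $\beta\ne0$, almost surely, $(s,t)\mapsto\bar Z_\beta(t,1\,|\,s,0)$ is not $\frac16$-Hölder continuous on $\{0\le s\le t\le1\}$.*

## 3. Continuity and stability

Write $q=(s,y,t,x,\beta)$ for a full set of parameters.

**Lemma 3.1.** *Let $p\ge2$ and $T,K\ge1$. Suppose that the times and inverse temperatures in $q,q'$ are bounded by $T$, and the spatial coordinates by $K$. Then, with $C=C(p,T)$,*
$$\|\bar Z(q)-\bar Z(q')\|_p\le C\Big(|x-x'|^{1/2}+|y-y'|^{1/2}+|\beta-\beta'|+K^{1/6}\big(|s-s'|+|t-t'|\big)^{1/6}\Big).$$

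*Proof.* Change one coordinate at a time, passing through the time interval $[s\wedge s',t\vee t']$. By (F2) and (F3), it is enough to bound
$$\Delta=\|\bar Z_\beta(t+h,x\,|\,0,0)-\bar Z_\beta(t,x\,|\,0,0)\|_p.$$
By (2.2) and (2.3), $\|\bar Z-1\|_p\le C\tau^{1/4}$. Hence $\Delta\le C(t+h)^{1/4}$, which suffices if $h\ge t$.

If $h<t$, a shear of slope $x/t$ moves the two endpoints to $(t+h,-hx/t)$ and $(t,0)$. Apply the first bound of (F3), and then the second after scaling $t$ to $1$. This gives $\Delta\le C(h|x|/t)^{1/2}+Ch^{1/4}$. Since $\min(a,b)\le a^{1/3}b^{2/3}$,
$$\Delta\le Ch^{1/4}+C\min\{(h|x|/t)^{1/2},t^{1/4}\}\le Ch^{1/4}+C(h|x|)^{1/6}.\qquad\square$$

*Proof of Theorem 2.6.* The first assertion follows from Lemma 3.1 and the Kolmogorov–Chentsov theorem.

For the second, take $s_j=2^{-j}$, $t_j=4^{-j}$ and $h_j=8^{-j}$. The variables
$$Y_j=h_j^{-1/6}\big[\bar Z_\beta(s_j+t_j+h_j,1\,|\,s_j,0)-\bar Z_\beta(s_j+t_j,1\,|\,s_j,0)\big]$$
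use disjoint time intervals, so they are independent. Put $\varepsilon_j=t_j^{1/4}=h_j^{1/6}$. By shear and scaling, $Y_j$ has the law of
$$\varepsilon_j^{-1}\big[\bar Z_{\beta\varepsilon_j}(1+2^{-j},-1\,|\,0,0)-\bar Z_{\beta\varepsilon_j}(1,0\,|\,0,0)\big].$$
By (2.2), the chaos terms of order at least two tend to zero in $L^2$. The first-order term converges to a non-degenerate Gaussian variable, because the bridges from $(0,0)$ to $(1,-1)$ and to $(1,0)$ have different one-point densities. The second Borel–Cantelli lemma gives $\limsup|Y_j|=\infty$. $\square$

For a Borel set $E\subset\mathbb R^2$, let $W^E$ be the white noise that equals $W$ off $E$ and an independent copy of $W$ on $E$. Let $H^E$ be the field $H$ built from $W^E$.

**Proposition 3.2.** *Let $\mathcal K$ be a compact subset of $\{q:s<t\}$. The following hold for all sufficiently large integers $p$ and all $q,q'\in\mathcal K$.*

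(i) *If $|q-q'|\le p^{-100}$, then $\mathbb P(|H(q)-H(q')|>1/p)\le e^{-p}$.*

(ii) *Let $I$ be a possibly empty interval of length at most $p^{-100}$, and let $E=\{(r,z):r\in I\text{ or }|z|>p^2\}$. Then $\mathbb P(|H(q)-H^E(q)|>1/p)\le e^{-p}$.*

*Proof.* Constants depend only on $\mathcal K$. Let $n=p^4$. Let $B$ be a standard Brownian bridge on $[0,1]$, independent of the noises, with expectation $E_B$. Put
$$t_k=s+\tfrac kn(t-s),\qquad X_k=y+\tfrac kn(x-y)+\sqrt{t-s}\,B_{k/n},\qquad \xi_k=\bar Z_\beta(t_k,X_k\,|\,t_{k-1},X_{k-1}).$$
Define $\xi_k'$ in the same way and with the same $B$, using $q'$ in case (i) and $W^E$ in case (ii). By Chapman–Kolmogorov, the two values of $\bar Z$ that we must compare are
$$U=E_B\prod_{k=1}^n\xi_k,\qquad U'=E_B\prod_{k=1}^n\xi'_k.$$
For fixed $B$, the $\xi_k$ are independent and have mean one.

*Step 1: one block.* Fix $B$ with $\|B\|_\infty\le p$. We claim that
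$$\|\xi_k-\xi_k'\|_2\le Cp^{-14}.\tag{3.1}$$
In case (i), the endpoints of the two blocks are bounded by $Cp$. They differ by at most $Cp^{-99}$ in space and $Cp^{-100}$ in time. So (3.1) follows from Lemma 3.1.

In case (ii), $\|\xi_k-\xi_k'\|_2^2$ is twice the sum of the integrals of the squared kernels in (2.1), taken over configurations with at least one point in $E$. Summing over the choice of that point and using (F3), we get
$$\|\xi_k-\xi_k'\|_2^2\le C\int_Eb_1(r,z)^2\,dr\,dz,$$
where $b_1$ is the one-point bridge density of the block. Now
$$\int b_1(r,z)^2dz\le C(r-t_{k-1})^{-1/2}+C(t_k-r)^{-1/2}.$$
Restricting this Gaussian integral to $|z|>p^2$ gains a factor $e^{-p}$. Hence $\|\xi_k-\xi_k'\|_2^2\le C(|I|^{1/2}+e^{-p})$, and (3.1) follows.

Each block has $\tau\le Cp^{-4}$. By (2.2), for $m\ge1$ the $m$th chaos components of $\xi_k$ and $\xi_k'$ have norm at most $(C/p)^m\,\Gamma(\frac{m+1}2)^{-1/2}$. The $m$th component of $\xi_k-\xi_k'$ is also bounded by (3.1). Inserting the first bound in (2.3), and then the geometric mean of the two bounds, gives
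$$\|\xi_k-1\|_p\le Cp^{-1/2},\qquad\|\xi_k-\xi'_k\|_p\le Cp^{-7}.$$
By Markov's inequality, the event $G_k=\{\xi_k\ge\frac12,\ |\xi_k-\xi_k'|\le p^{-6}\}$ satisfies
$$\mathbb P(G_k^c)\le(C/p)^{p/2}.\tag{3.2}$$

*Step 2: the product.* On $\bigcap_kG_k$ we have $\prod\xi_k'\ge(1-2p^{-2})\prod\xi_k$. Hence
$$U'\ge(1-2p^{-2})(U-\Delta),\qquad\text{where }\ \Delta=E_B\Big[\mathbf 1_{\bigcup_kG_k^c}\prod_k\xi_k\Big].$$
For fixed $B$, the event $G_k$ depends only on the noises during $[t_{k-2},t_{k+1}]$, since $p^{-100}$ is much smaller than the length of a block. The factors $\xi_j$ with $|j-k|\ge2$ therefore integrate to one. Cauchy–Schwarz for the remaining factors gives
$$\mathbb E\Big[\mathbf 1_{G_k^c}\prod_j\xi_j\Big]\le C\,\mathbb P(G_k^c)^{1/2}.$$
Bridges with $\|B\|_\infty>p$ contribute at most $2e^{-2p^2}$ to $\mathbb E\Delta$. By (3.2), for large $p$,
$$\mathbb E\Delta\le2e^{-2p^2}+Cp^4(C/p)^{p/4}\le e^{-6p}.$$
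Consequently
$$\mathbb P(\Delta>p^{-2}U)\le p\,\mathbb E\sqrt{\Delta/U}\le p\,(\mathbb E\Delta\cdot\mathbb EU^{-1})^{1/2}\le Cpe^{-3p}.$$
Outside this event, $\log U'\ge\log U-1/p$. Exchanging the roles of $U$ and $U'$ completes the proof. $\square$

Fix $\Theta$. Call a cell *$L$-regular* if $|H(\ell,\theta)-H(\ell',\theta')|\le1/L$ whenever $\ell$ is in the cell, $\theta,\theta'\in\Theta$, and $|\ell-\ell'|\vee|\theta-\theta'|\le L^{-300}$.

**Corollary 3.3.** *For large $L$, each cell is $L$-regular with probability at least $1-e^{-L^2}$.*

*Proof.* By stationarity we may work in the five-dimensional box $[-1,2]^2\times\Theta$. Consider its dyadic grid of order $k$. By Proposition 3.2(i) and a union bound, all increments of $H$ between neighbouring grid points are at most $C2^{-k/100}$, except with probability $C2^{5k}\exp(-c2^{k/100})$.

Sum over all $k$ with $2^{-k}\le CL^{-300}$. Since $H$ is continuous, chaining bounds the increments in question by $CL^{-3}$, except with probability $C\exp(-cL^3)$. $\square$

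**Corollary 3.4.** *Let $p$ be a large integer, $\theta\in\Theta$ and $|\ell-\ell'|\ge p^{103}$. On an extension of the probability space there are independent variables $\tilde H,\tilde H'$, each with the law of $H(\ell,\theta)$, such that*
$$\mathbb P\big(|H(\ell,\theta)-\tilde H|\vee|H(\ell',\theta)-\tilde H'|>1/p\big)\le2e^{-p}.$$

*Proof.* Let $I=\{r\in[s,t]:|\ell(r)-\ell'(r)|\le2p^2\}$. If $I$ is not empty, then $|a-a'|\le2p^2+C|v-v'|$. In that case $|v-v'|\ge cp^{103}$, and so $|I|\le4p^2/|v-v'|\le p^{-100}$.

The region $\{(r,z):r\in[s,t]\setminus I,\ |z-\ell(r)|\le p^2\}$ is disjoint from the corresponding region for $\ell'$. Compute $\tilde H$ by keeping $W$ on the first region and using a fresh noise elsewhere. Compute $\tilde H'$ in the same way from the second region and a second fresh noise. These variables are independent. Now apply Proposition 3.2(ii) to each line, after translating and shearing it to the zero line. $\square$

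## 4. Growth of the Green's function

For a sign $\sigma\in\{+,-\}$, define
$$D_\sigma(\ell,\theta;L)=\sigma\big[H(\ell,\theta)-\psi_\sigma(\tau,L)\big].$$
The following lemma is proved in Appendix A.

**Lemma 4.1.** *Let $\varepsilon>0$. For all large $L$, locally uniformly in $\tau>0$,*
$$\mathbb P(D_\sigma>\varepsilon)\le e^{-L-L^{1/4}},\qquad\mathbb P(D_\sigma>-\varepsilon)\ge e^{-L+L^{1/4}}.$$
*The first bound remains true if $\psi_\sigma(\tau,L)$ is kept and $H$ is evaluated at parameters with $\beta^4(t-s)\le\tau$.*

**Proposition 4.2.** *Fix $\Theta$ and $\varepsilon,K>0$. The following hold for both signs and all large $L$.*

(i) *For each cell, the probability that $D_\sigma(\ell,\theta;L)>\varepsilon$ for some $\ell$ in the cell and some $\theta\in\Theta$ is at most $e^{-L-L^{1/4}/2}$.*

(ii) *Let $S$ be any compact set of lines with $\log N(S)=L$. With probability at least $1-L^{-K}$, all cells meeting $S$ are $L$-regular and*
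$$\sup_{\theta\in\Theta}\Big|\max_{\ell\in S}D_\sigma(\ell,\theta;L)\Big|\le\varepsilon.$$

*Proof.* (i) The product of the cell and $\Theta$ has an $L^{-300}$-net of $O(L^{1500})$ points. Apply Lemma 4.1 with $\varepsilon/2$ at these points, and then use Corollary 3.3 and (2.4).

(ii) Regularity and the upper bound follow from Corollary 3.3 and part (i), by a union bound over the $e^L$ cells.

For the lower bound, first fix $\theta$. Let $K'=K+901$ and $p=\lceil L^{K'+2}\rceil$. Choose greedily a set $S'\subset S$ of at least $ce^Lp^{-206}$ lines at mutual distance at least $p^{103}$.

Put $F(u)=\mathbb P(D_\sigma(\ell,\theta;L)>u)$, which does not depend on $\ell$. Lemma 4.1 gives $F(-\varepsilon)\ge e^{-L+L^{1/4}}$. Move down from $-\varepsilon$ in $\lfloor\varepsilon p\rfloor$ steps of length $1/p$. The total increase of $\log F$ is at most $L$. So some $u\in[-2\varepsilon,-\varepsilon]$ satisfies
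$$F(u-1/p)\le e^{L/\lfloor\varepsilon p\rfloor}F(u).$$

Let $\mathcal N$ be the number of $\ell\in S'$ with $D_\sigma(\ell,\theta;L)>u$. By Corollary 3.4, two distinct lines of $S'$ are both counted with probability at most $F(u-1/p)^2+2e^{-p}$. Chebyshev's inequality gives
$$\mathbb P(\mathcal N=0)\le\frac1{|S'|F(u)}+\big(e^{2L/\lfloor\varepsilon p\rfloor}-1\big)+2e^{2L-p}\le L^{-K'}.$$

Take a union bound over an $L^{-300}$-net of $\Theta$, which has $O(L^{900})$ points. Regularity and (2.4) then give $\max_SD_\sigma\ge-3\varepsilon$ throughout $\Theta$. Since $\varepsilon$ is arbitrary, this proves (ii). $\square$

*Proof of Theorem 2.2.* Apply Proposition 4.2(ii) with $K=2/c$, and then Borel–Cantelli. Let $\varepsilon$ tend to zero along a sequence, and let $\Theta$ run over boxes with rational corners. $\square$

Call a set of lines *standard* if it is $[-A,A]\times[-V,V]$ or $[A,2A]\times[-V,V]$, with $A,V\in\{2,4,8,\dots\}$. Such a set has $\log N=\log(AV)+O(1)$. Listed in order of increasing $AV$, the standard sets satisfy the hypothesis of Theorem 2.2. Let $\Omega_0$ be an event of probability one on which (F4) holds, Theorem 2.2 holds for this list, and for each $\Theta$ all cells meeting the $j$th set are $L_j$-regular for large $j$. The last property was obtained in the proof just given.

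*Proof of Theorem 2.1.* For $\theta\in\Theta$, the set $\{\ell:|\ell(s)|,|\ell(t)|\le R\}$ lies between two standard sets whose sides are comparable to $R$. This proves (2.5) on $\Omega_0$.

For (2.6), fix $\eta>0$ with $310^2\eta<4\tau_*$. The triples $(s,t,\beta)$ in the given range with $\tau\ge\eta$ form a compact subset of $\mathcal O$. There (2.6) follows from (2.5), monotonicity in $\tau$, and (F1).

The set of parameters with $\tau\le\eta$ and $|x|,|y|\le R$ has an $R^{-61}$-net of at most $R^{310}$ points. Apply the last assertion of Lemma 4.1 on this net, with $L=310\log R$ and $\varepsilon=1$. The failure probabilities are summable over dyadic $R$. By (F4), the values of $\bar Z^{\pm1}$ differ by $o(1)$ from their values at the nearest net point. So almost surely, for large dyadic $R$,
$$\psi_-(\eta,310\log R)-2\le H\le\psi_+(\eta,310\log R)+2$$
on the whole set. By (1.2) and the choice of $\eta$, this is stronger than (2.6). $\square$

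## 5. The conservation law and explosion

In this section we work on $\Omega_0$ and fix $\theta=(s,t,\beta)\in\mathcal O$. Define the probability measure
$$\pi_x(dy)=\frac{\rho(t-s,x-y)\,\mu(dy)}{Z_0(t,x\,|\,s;\mu)},\qquad\text{so that}\qquad e^{g(x)}=\int\bar Z_\beta(t,x\,|\,s,y)\,\pi_x(dy).$$

*Proof of Theorem 2.3(i) and (ii).* Suppose that $J_x$ are compact intervals with
$$\int_{J_x^c}\langle x,y\rangle^4\,\pi_x(dy)\to0\quad\text{as }|x|\to\infty.\tag{5.1}$$
Then (1.1) gives
$$(1-o(1))\min_{y\in J_x}\bar Z_\beta(t,x\,|\,s,y)\le e^{g(x)}\le\max_{y\in J_x}\bar Z_\beta(t,x\,|\,s,y)+o(1).\tag{5.2}$$

For (i), take $J_x=[-4|x|,4|x|]$. Off $J_x$ we have $(x-y)^2\ge8x^2+y^2/16$. Since $\mu\in\mathcal M_{\rm HE}$,
$$\int_{J_x^c}\langle x,y\rangle^4\rho(t-s,x-y)\,\mu(dy)\le Ce^{-4x^2/(t-s)}.$$
Also $Z_0(t,x\,|\,s;\mu)\ge ce^{-x^2/(t-s)}$, because $\mu$ charges some bounded set. So (5.1) holds, and (i) follows from (5.2) and (2.5).

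In (ii), the case $\alpha=2$ is contained in (i). For $\alpha<2$ we have
$$|f(y)-f(x)|\le C\big(1+|x|^\alpha+|x-y|+|x-y|^\alpha\big).$$
It follows that $\pi_x$ has density at most $\exp\{C(1+|x|^\alpha)-(x-y)^2/(4(t-s))\}$. Hence (5.1) holds with $J_x=\{y:|y-x|\le|x|^{\alpha/2}\log|x|\}$. The lines joining $\{s\}\times J_x$ to $(t,x)$ lie in a standard set with $A\asymp|x|$ and $V\asymp|x|^{\alpha/2}\log|x|$. For this set,
$$\log N=(1+\alpha/2)\log|x|+O(\log\log|x|).$$
Now use (5.2). $\square$

Both optimality statements use the following points. Let $R_j=8^j$ and $d=1+\alpha/2$. Take standard sets $[R_j,2R_j]\times[-V_j,V_j]$ with $V_j\asymp R_j^{\alpha/2}/j$. On the $j$th set, let $\ell_j$ maximize $H(\cdot,\theta)$ if $j$ is even and minimize it if $j$ is odd. Let $\sigma_j$ be $+$ or $-$ accordingly.

Put $x_j=\ell_j(t)$ and $y_j=\ell_j(s)$. After discarding finitely many indices,
$$x_j,y_j\in[\tfrac12R_j,3R_j],\qquad|x_j-y_j|\le CR_j^{\alpha/2}/j,\qquad|x_j-y_i|\ge\tfrac18R_{i\vee j}\quad(i\ne j).\tag{5.3}$$
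By Theorem 2.2 and regularity,
$$\bar Z_\beta(t,x_j\,|\,s,y)\sim\Psi_{\sigma_j}(\tau,d\log R_j)\quad\text{uniformly for }|y-y_j|\le1/R_j.\tag{5.4}$$

*Proof of Theorem 2.3(iii).* Let $f_0(y)=\lambda_\pm y$ for $\pm y\ge0$, and let $m_j=R_j^\alpha/j$. Define
$$e^{f(y)}=e^{f_0(y)}\Big(1+\sum_je^{m_j}\big(1-R_j|y-y_j|\big)_+\Big).$$
Then $f$ is continuous and belongs to $\mathcal F_\alpha(\lambda_-,\lambda_+)$.

Consider the integral $\int\rho(t-s,x_j-y)e^{f(y)-f_0(x_j)}dy$. By (5.3), the $j$th bump contributes $e^{m_j-o(m_j)}$. The other contributions are small even after inserting the weight $\langle x_j,y\rangle^4$. The constant term contributes $O(R_j^4)$, and for large $j$ the $i$th bump, $i\ne j$, contributes at most $e^{-cR_{i\vee j}^2}$. By (1.1) and (5.4),
$$e^{g(x_j)}=(1+o(1))\,\Psi_{\sigma_j}(\tau,d\log x_j)+O(e^{-m_j/2}).$$
The last term is negligible by (1.2). Even and odd $j$ give the two equalities. $\square$

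*Proof of Theorem 2.4.* By (2.5) and (F1), $C^{-1}w_-(\langle x,y\rangle)\le\bar Z_\beta\le Cw_+(\langle x,y\rangle)$. This gives (i).

For (ii), use the points above with $\alpha=2$. Abbreviate
$$\rho_j=\rho(t-s,x_j-y_j),\qquad w_j=w(\langle x_j,y_j\rangle),\qquad\bar Z_j=\bar Z_\beta(t,x_j\,|\,s,y_j).$$
We take $\mu=\sum_{j\in J}c_j\delta_{y_j}$ and $\zeta=\sum_{j\in J}c_j\delta_{x_j}$, where $J$ is infinite and $0<c_j\le e^{o(R_j^2)}$. Such measures belong to $\mathcal M_{\rm HE}$. By (5.3) and (1.1), the terms with $i\neq j$ have a finite sum in $Z_\beta(t;\zeta\,|\,s;\mu)$. The same is true in $I_w(\mu,\zeta)$ if $w$ grows at most polynomially. Note also that $\rho_j=e^{-o(R_j^2)}$.

If $w/w_+\to0$, use (5.4) to choose a set $J$ of even indices with $\sum_Jw_j/\bar Z_j<\infty$. Put $c_j^2=1/(\rho_j\bar Z_j)$. Each diagonal term of $Z_\beta(t;\zeta\,|\,s;\mu)$ equals one, while $I_w(\mu,\zeta)$ is finite.

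If $w/w_-\to\infty$, we may replace $w$ by $w\wedge1$. Choose a set $J$ of odd indices with $\sum_J\bar Z_j/w_j<\infty$, and put $c_j^2=1/(\rho_jw_j)$. Each diagonal term of $I_w(\mu,\zeta)$ equals one, while $Z_\beta(t;\zeta\,|\,s;\mu)$ is finite. $\square$

## 6. Exceptional initial times

*Proof of Theorem 2.5.* Fix a sign $\sigma$ and a box $\Theta=J\times J'\times J''\subset\mathcal O$ with rational corners. The sets $E_\sigma(d)$ decrease in $d$. It is therefore enough to fix a rational $d\in(1,2]$ and prove that almost surely, for all $(t,\beta)\in J'\times J''$, the set $E_\sigma(d)\cap J$ is non-empty and has dimension $2-d$.

For a closed interval $I\subset J$, let $S(I,R)$ be the set of lines $r\mapsto v(r-s)$ with $s\in I$ and $v\in[R,2R]$. If $|I|\ge c/R$, then $N(S(I,R))\asymp R^2|I|$. The endpoint $x=v(t-s)$ satisfies $\log x=\log R+O(1)$.

*Upper bound.* Fix $d'\in(1,d)$. For dyadic $R$, divide $J$ into $R$ equal intervals. Mark an interval $I$ if $D_\sigma(\ell,\theta;d'\log R)>1$ for some $\ell\in S(I,R)$ and $\theta\in\Theta$. By Proposition 4.2(i), this has probability at most $CR^{1-d'}$.

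For $\kappa>2-d'$, the sum of $|I|^\kappa$ over marked intervals at all scales therefore has finite expectation. Every point of $E_\sigma(d)\cap J$ lies in marked intervals at infinitely many scales. So the dimension is at most $2-d'$. Now let $d'\uparrow d$.

*Lower bound.* For a sequence $R_k$ to be chosen, put
$$\delta_k=R_k^{-1}(\log R_k)^{-301},\qquad\eta_k=R_k^{d-1}\delta_k.$$
A *tile* of generation $k$ is an interval $I=[i\eta_k,(i+1)\eta_k]\subset J$. It satisfies
$$L:=\log N(S(I,R_k))=d\log R_k+O(\log\log R_k).$$
Call the tile *good* if the event of Proposition 4.2(ii) occurs for $S(I,R_k)$ with $\varepsilon=1/k$.

Choose $R_k$ inductively, so large that $R_k\ge e^{R_{k-1}}$, that $\eta_k\le\delta_{k-1}/100$, and that each tile is bad with probability at most $2^{-k}\delta_{k-1}$. By Markov's inequality and Borel–Cantelli, for all large $k$ the bad tiles have total length at most $\delta_{k-1}/4$. Every subinterval of $J$ of length $\delta_{k-1}$ then contains
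$$n_k=\lfloor\delta_{k-1}/(4\eta_k)\rfloor$$
pairwise non-adjacent good tiles.

Now fix $(t,\beta)\in J'\times J''$. In a good tile $I$, pick a point $s_I$ and a line $v(\cdot-s_*)\in S(I,R_k)$ at which $D_\sigma\ge-1/k$ for the parameters $(s_I,t,\beta)$. Let $s\in I$ satisfy $|s-s_*|\le\delta_k$. For large $k$, both $|s-s_I|$ and the distance between the lines $v(\cdot-s)$ and $v(\cdot-s_*)$ are at most $L^{-300}$. Regularity and (2.4) give, at $x=v(t-s)$,
$$\sigma\big[\log\bar Z_\beta(t,x\,|\,s,0)-\psi_\sigma(\tau,d\log x)\big]\ge-o(1)\quad\text{as }k\to\infty.$$
So each good tile contains a closed interval of length $\delta_k$ made of such times $s$.

Nesting these intervals produces a non-empty Cantor set inside $E_\sigma(d)\cap J$. Each interval of generation $k-1$ contains $n_k$ intervals of generation $k$, separated by gaps of at least $\eta_k$. By [8, Example 4.6], such a set has dimension at least
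$$\liminf_{k\to\infty}\frac{\log(n_{k_0}\cdots n_{k-1})}{-\log(n_k\eta_k)},$$
where $k_0$ is the first generation used. Here $\log n_{k-1}=(2-d+o(1))\log R_{k-1}$ and $-\log(n_k\eta_k)\sim\log R_{k-1}$. The dimension is therefore at least $2-d$. $\square$

## Appendix A. Computations

We prove Lemma 4.1. All estimates are locally uniform in $\tau>0$.

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process and $\kappa=(\tau/2)^{1/3}$. The formula of [2], in the form given in [3], states that for $u\ge0$,
$$\mathbb E\exp\{-ue^{\tau/24}Z_1(\tau,0\,|\,0,0)\}=\mathbb E\prod_i(1+ue^{\kappa\mathfrak a_i})^{-1}.$$
Let $\mathfrak e_i$ be independent standard exponential variables, independent of the $\mathfrak a_i$. Comparing Laplace transforms (see also [9]) and using (F2), we get
$$\bar Z\overset{d}=eA_\tau X,\qquad X=\sum_iX_i,\qquad X_i=\mathfrak e_ie^{\kappa\mathfrak a_i}.\tag{A.1}$$

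**The upper tail.** We use two standard facts [3, 17]:
$$\mathbb E\sum_ie^{c\mathfrak a_i}=\frac{e^{c^3/12}}{2\sqrt\pi\,c^{3/2}}\quad(c>0),\qquad \log\mathbb P(\mathfrak a_1>a)=-\tfrac43a^{3/2}+O(\log a)\quad(a\to\infty).$$
The first gives
$$M(u):=\mathbb E\sum_iX_i^u=\frac{\Gamma(1+u)\,e^{\tau u^3/24}}{\sqrt{2\pi\tau}\,u^{3/2}}.$$

Recall that $L=\tau P^3/12$. Let $n=\lceil P\rceil$, so that $X^P\le(\sum_iX_i^{P/n})^n$. Expand this power and group equal indices. By Hadamard's inequality, the correlation functions of the Airy process are at most the products of its one-point functions. Therefore
$$\mathbb EX^P\le\sum_{\Pi}\prod_{b\in\Pi}M(P|b|/n),$$
where $\Pi$ runs over the at most $n^n$ set partitions of $\{1,\dots,n\}$.

If $\Pi$ has more than one block, the numbers $u_b=P|b|/n$ lie in $[\frac12,P-\frac12]$ and sum to $P$. Hence $\sum u_b^3\le P^3-P^2/2$. Together these partitions contribute at most $\exp\{\tau P^3/24-\tau P^2/48+O(P\log P)\}$. So $\mathbb EX^P\le2M(P)$ for large $P$. Markov's inequality and Stirling's formula give
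$$\mathbb P(D_+>\varepsilon)=\mathbb P\big(X>Pe^{\tau P^2/8-1+\varepsilon}\big)\le e^{-L-\varepsilon P+O(\log P)}.$$

For the lower bound, note that the function $u\mapsto\frac43(u/\kappa)^{3/2}$ has value $L$ and derivative $P$ at $u=\tau P^2/8$. Hence
$$\mathbb P(D_+>-\varepsilon)\ge\mathbb P(\mathfrak e_1>P)\,\mathbb P\big(\kappa\mathfrak a_1>\tfrac{\tau P^2}8-1-\varepsilon\big)=e^{-L+\varepsilon P+O(\log P)}.$$
Since $P\asymp L^{1/3}$, both bounds for $\sigma=+$ follow.

**The lower tail.** Cafasso and Claeys [4, Theorem 1.1] prove an expansion which, with their $T=\tau/2$ and $s=v/\kappa$, implies that as $v\to\infty$,
$$-\log\mathbb Ee^{-e^vX}=\frac{\tau^2}4\phi\Big(\frac{2v}\tau\Big)+O(\sqrt v),\qquad\phi(u)=\frac{4\big((1+\pi^2u)^{5/2}-1\big)}{15\pi^6}-\frac{2u}{3\pi^4}-\frac{u^2}{2\pi^2}.$$
In terms of $w=(1+2\pi^2v/\tau)^{1/2}$, this reads
$$-\log\mathbb Ee^{-e^vX}=\frac{\tau^2}{15\pi^6}\Big(w^5-\frac{15}8w^4\Big)+O(w^2).$$

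Put
$$v_L=\frac\tau{2\pi^2}\Big(Q^2+\frac34Q-\frac{19}{64}\Big),\qquad m=\frac{\tau Q^3}{3\pi^4},\qquad Y=e^{v_L}X.$$
By (A.1), $\bar Z/\Psi_-$ has the law of $eY/m$. For fixed $\lambda>0$ and $v=v_L+\log\lambda$, we have $w^2=(Q+\frac38)^2+\frac9{16}+\frac{2\pi^2}\tau\log\lambda$. Expanding in $Q$ gives
$$w^5-\tfrac{15}8w^4=Q^5+\tfrac{5\pi^2}\tau Q^3\log\lambda+O(Q^2).$$
Therefore
$$\log\mathbb Ee^{-\lambda Y}=-L-m\log\lambda+o(m).\tag{A.2}$$
Markov's inequality with $\lambda=e^{1+\varepsilon}$ yields
$$\mathbb P(D_->\varepsilon)=\mathbb P(\lambda Y<m)\le e^{-L-\varepsilon m+o(m)}.$$

For the lower bound, take $\lambda=e^{1-\varepsilon/2}$ and tilt the law of $Y$ by $e^{-\lambda Y}$. By (A.2), for $|u|<1$ the tilted expectation of $e^{u\lambda Y}$ is $\exp\{-m\log(1-u)+o(m)\}$. Chernoff's bound with small $u$ of either sign shows that $\lambda Y/m\to1$ in tilted probability. Undoing the tilt,
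$$\mathbb P(D_->-\varepsilon)=\mathbb P(\lambda Y<e^{\varepsilon/2}m)\ge e^{m-o(m)}\,\mathbb Ee^{-\lambda Y}=e^{-L+\varepsilon m/2-o(m)}.$$
Since $m\asymp L^{3/5}$, both bounds for $\sigma=-$ follow.

**Smaller values of $\tau$.** Let $W'$ be an independent copy of $W$, and let $0\le c\le1$. By (2.1), $\bar Z_{c\beta}$ is the conditional expectation, given $W$, of $\bar Z_\beta$ built from $cW+\sqrt{1-c^2}\,W'$. So $\mathbb E\varphi(\bar Z)$ increases with $\tau$ for every convex $\varphi$. Both upper bounds above came from Markov's inequality applied to a convex function of $\bar Z$. They therefore persist for smaller $\tau$. $\square$

## References

[1] T. Alberts, C. Janjigian, F. Rassoul-Agha and T. Seppäläinen. The Green's function of the parabolic Anderson model and the continuum directed polymer. arXiv:2208.11255.

[2] G. Amir, I. Corwin and J. Quastel. Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions. *Comm. Pure Appl. Math.* 64 (2011).

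[3] A. Borodin and V. Gorin. Moments match between the KPZ equation and the Airy point process. *SIGMA* 12 (2016).

[4] M. Cafasso and T. Claeys. A Riemann–Hilbert approach to the lower tail of the KPZ equation. *Comm. Pure Appl. Math.* 75 (2022). arXiv:1910.02493.

[5] X. Chen. Spatial asymptotics for the parabolic Anderson models with generalized time-space Gaussian noise. *Ann. Probab.* 44 (2016).

[6] D. Conus, M. Joseph and D. Khoshnevisan. On the chaotic character of the stochastic heat equation, before the onset of intermittency. *Ann. Probab.* 41 (2013).

[7] I. Corwin and P. Ghosal. Lower tail of the KPZ equation. *Duke Math. J.* 169 (2020).

[8] K. Falconer. *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed. Wiley, 2003.

[9] V. Gorin and S. Sodin. The KPZ equation and moments of random matrices. *J. Math. Phys. Anal. Geom.* 14 (2018).

[10] Y. Gu and F. Pu. Spatial decorrelation of KPZ from narrow wedge. arXiv:2506.23065.

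[11] J. Huang and K. Lê. Spatial asymptotic of the stochastic heat equation with compactly supported initial data. arXiv:1703.00137.

[12] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[13] D. Khoshnevisan, Y. Peres and Y. Xiao. Limsup random fractals. *Electron. J. Probab.* 5 (2000).

[14] S. Orey and S. J. Taylor. How often on a Brownian path does the law of iterated logarithm fail? *Proc. London Math. Soc.* 28 (1974).

[15] F. Pu. Lower bound on spatial asymptotic of parabolic Anderson model with narrow wedge initial condition. arXiv:2311.14243.

[16] F. Pu. Spatial minimum of the stochastic heat equation with flat initial data. arXiv:2612.01117.

[17] C. A. Tracy and H. Widom. Level-spacing distributions and the Airy kernel. *Comm. Math. Phys.* 159 (1994).
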